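\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pu}{\mathbb{P}^1}

\begin{document}

\title[Boij--S\"oderberg decompositions by deformation]{\large BOIJ--S\"ODERBERG DECOMPOSITIONS BY DEFORMATION\\[10pt] IN PROJECTIVE DIMENSION TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
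We prove that a suitable multiple of any graded module of projective dimension at most two can be deformed, without changing its graded Betti numbers, into a direct sum of pure modules realizing its Boij--S\"oderberg decomposition. In particular, this lifts the decomposition from tables to modules for all finitely generated graded modules over a polynomial ring in two variables, in every characteristic.
\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}
The Betti table of a graded module over a polynomial ring is a positive rational combination of tables of pure resolutions, and the combination is unique if the degree sequences involved are required to form a chain. For Cohen--Macaulay modules this was conjectured by Boij and S\"oderberg, who proved it in codimension two \cite{BS1}. Pure resolutions were constructed in characteristic zero by Eisenbud, Fl\o ystad and Weyman \cite{EFW}; the conjecture was then proved by Eisenbud and Schreyer \cite{ES}, and extended to arbitrary modules in \cite{BS2}.

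These results are numerical, and it is a basic problem to decide whether the decomposition of the table comes from some decomposition of the module. This is the \emph{categorification problem}, which Erman and Sam describe as the most natural and mysterious question raised by the theory \cite[Question 2.1]{ErSam2}. Since the coefficients have denominators, one has to replace the module $M$ by a multiple $M^{\oplus r}$. Even this is not enough: as noted by Sam and Weyman \cite{SW}, no multiple of $k[x,y]/(x,y^2)$ has a filtration with the predicted pure quotients. One is thus led to allow flat deformations of $M^{\oplus r}$, an idea which, as far as we know, goes back to Eisenbud and Schreyer.

For modules, Eisenbud, Erman and Schreyer \cite{EES} obtained actual filtrations when the degree sequences are sufficiently separated. For vector bundles on projective spaces, Erman and Sam \cite{ErSam1} lifted certain decompositions by means of Fourier--Mukai transforms generalizing the Beilinson monad. They also conjectured that, after a suitable transform, the first summand can always be split off by an exact sequence \cite[Conjecture 2.2]{ErSam2}, and asked for similar results for modules, where the problem was open already in two variables.

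In this paper we solve the problem for modules of projective dimension at most two, in any number of variables. This class contains all Cohen--Macaulay modules of codimension two and all modules over $k[x,y]$.We prove in Theorem \ref{main} that a multiple of such a module lies in the same connected component of its Betti stratum as a direct sum of pure modules, one for each term of its Boij--S\"oderberg decomposition. In two variables, a single irreducible family joins $M^{\oplus r}$ to a module from which the first summand is split off by an exact sequence. As a consequence, up to multiples, the Betti table is the only invariant of these modules under deformations with constant Betti numbers (Corollary \ref{corconn}). This cannot be deduced from an irreducibility theorem such as Ellingsrud's for Cohen--Macaulay algebras of codimension two \cite{El}, because the Betti strata of modules may be reducible for all multiples (Remark \ref{reducible}). We do not settle the problem in projective dimension three or more, nor its version for vector bundles.

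The proof has two steps. We encode a resolution over $k[x,y]$ by a chain of morphisms between vector bundles on $\Pu$. In contrast to the differentials of the resolution, these morphisms can be moved independently of one another in open subsets of vector spaces. After passing to a multiple we can diagonalize all of them simultaneously, and in this way we reach a direct sum of pure modules (Proposition \ref{puresum}). Its degree sequences need not form a chain. In the second step we choose these pure modules in special position, so that their sum maps onto the first Boij--S\"oderberg summand (Proposition \ref{maps}), and we apply induction to the kernel.

Throughout, $k$ is an algebraically closed field of any characteristic, and $S=k[x_1,\dots,x_n]$, with $n\ge2$, has the standard grading. Modules are finitely generated and graded, and their morphisms have degree zero. Parameter spaces carry the reduced structure. A statement holds ``for $r$ sufficiently divisible'' if it holds for all positive multiples of some positive integer.

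\medskip
\section{Betti strata}
Let $\beta=(\beta_{i,j})$, $0\le i\le2$, $j\in\Z$, be a table of nonnegative integers, almost all zero, and set $F_i=\bigoplus_jS(-j)^{\oplus\beta_{i,j}}$. The \emph{Betti stratum} $X(\beta)$ is the set of pairs $(\varphi_1,\varphi_2)$ of matrices with no nonzero constant entries such that
\begin{equation}\label{res}
0\longrightarrow F_2\xrightarrow{\ \varphi_2\ }F_1\xrightarrow{\ \varphi_1\ }F_0
\end{equation}
is exact.

By the criterion of Buchsbaum and Eisenbud \cite{BE}, a complex of the form \eqref{res} is exact if and only if the minors of $\varphi_2$ of order $\rk F_2$ vanish in codimension at least two and those of $\varphi_1$ of order $\rk F_1-\rk F_2$ are not all zero. These conditions are open, so that $X(\beta)$ is locally closed in a vector space.

The cokernels of $\varphi_1$ have constant Hilbert function, and form a flat family on $X(\beta)$ containing every module with Betti table $\beta$. The isomorphism classes are the orbits of the connected group $G(\beta)=\prod_i\Aut(F_i)$. We shall say that a $G(\beta)$-invariant subset \emph{contains} a module if it contains the corresponding orbit.

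\begin{defin}
Two modules $M$, $N$ of projective dimension at most two are \emph{deformation equivalent}, written $M\approx N$, if they have the same Betti table $\beta$ and are contained in the same connected component of $X(\beta)$.
\end{defin}

Direct sum defines a morphism $X(\beta)\times X(\beta')\to X(\beta+\beta')$, and is therefore compatible with the relation $\approx$. We denote by $\beta(M)$ the Betti table of $M$.

\begin{lemma}\label{split}
Let $Y\to P$ be a morphism which lifts to a termwise surjective morphism of minimal resolutions of the form \eqref{res}, and let $K$ be its kernel. Then $\beta(K)=\beta(Y)-\beta(P)$, and the closure of the orbit of $Y$ in $X(\beta(Y))$ contains $K\oplus P$.
\end{lemma}
\begin{proof}
The termwise kernels are direct summands, and form a minimal complex of free modules. By the long exact homology sequence this complex resolves $K$. Once splittings are chosen, the differentials of the resolution of $Y$ are block triangular. Multiplying their off-diagonal blocks by $t\in k$, we get a point in the orbit of $Y$ for $t\ne0$, and the resolution of $K\oplus P$ for $t=0$.
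\end{proof}

\begin{lemma}\label{cone}
For every $S$-module $M$ of projective dimension at most two there is a $k[x_1,x_2]$-module $\overline M$ such that $M\approx\overline M\otimes_{k[x_1,x_2]}S$.
\end{lemma}
\begin{proof}
We may assume $M\neq0$. By the Auslander--Buchsbaum formula there is an $M$-regular sequence of $n-2$ linear forms. The connected group $\GL(n,k)$ acts on $X(\beta(M))$, so we may assume that this sequence is $x_3,\dots,x_n$. The reduction of the minimal resolution of $M$ modulo these variables is then the minimal resolution of $\overline M=M/(x_3,\dots,x_n)M$. The substitution $x_i\mapsto tx_i$, $i\ge3$, defines a morphism $\mathbb A^1\to X(\beta(M))$ joining the two modules.
\end{proof}

\medskip
\section{Statement of the main result}
We start by fixing some terminology.
\begin{itemize}
\item A \emph{degree sequence} is a triple $d=(d_0,d_1,d_2)$ of one of the forms
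\[
(c,b,a),\qquad(c,b,\infty),\qquad(c,\infty,\infty),
\]
where $c<b<a$ are integers. We write $d\le d'$ if $d_i\le d'_i$ for all $i$.
\item The \emph{pure table} $\pi_d$ has its nonzero entries in the positions $(i,d_i)$ with $d_i$ finite. In the three cases above they are, respectively,
\[
(a-b,\ a-c,\ b-c),\qquad(1,1),\qquad(1).
\]
\item A \emph{pure module of type $d$} is a module whose Betti table is a positive multiple of $\pi_d$. Its Hilbert series shows that it is Cohen--Macaulay.
\end{itemize}

We shall use the decomposition theorem in the following form \cite{BS1,ES,BS2}. If $M\ne0$ has projective dimension at most two, there are a unique chain of degree sequences $d^1<\dots<d^s$ and unique positive rational numbers $q_1,\dots,q_s$ such that
\begin{equation}\label{BS}
\beta(M)=q_1\pi_{d^1}+\dots+q_s\pi_{d^s}\,.
\end{equation}
Note that $d^1_i$ is the lowest degree of a generator of the $i$-th term of the minimal resolution of $M$, or $\infty$ if that term vanishes.

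\begin{thm}[Main Theorem]\label{main}
Let $M\ne0$ be an $S$-module of projective dimension at most two, with Boij--S\"oderberg decomposition \eqref{BS}. For $r$ sufficiently divisible the following hold.
\begin{enumerate}
\item There are pure modules $P_1,\dots,P_s$, with $\beta(P_h)=rq_h\pi_{d^h}$, such that
\[
M^{\oplus r}\approx P_1\oplus\dots\oplus P_s\,.
\]
\item If $n=2$, there are an exact sequence $0\to K\to Y\to P_1\to0$, with
\[
\beta(P_1)=rq_1\pi_{d^1}\,,\qquad\beta(K)=r\,(q_2\pi_{d^2}+\dots+q_s\pi_{d^s})\,,
\]
and an irreducible subvariety of $X(r\beta(M))$ which contains $M^{\oplus r}$, $Y$ and $K\oplus P_1$.
\end{enumerate}
\end{thm}

The multiple can be chosen so as to depend on the Betti table alone, and the choice of the pure modules is immaterial, as the next result shows.

\begin{cor}\label{corconn}
For every table $\beta$ there is $r\ge1$ such that $M^{\oplus r}\approx N^{\oplus r}$ for all modules $M$, $N$ contained in $X(\beta)$.
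\end{cor}
\begin{proof}
Two pure modules with the same Betti table are deformation equivalent, by Lemma \ref{cone} and by Lemma \ref{irred} below. So for each pair $M$, $N$ the claim holds for $r$ sufficiently divisible. It is enough to let $M$ and $N$ run over representatives of the finitely many connected components of $X(\beta)$.
\end{proof}

\begin{cor}
Let $\rho$ be a $\Q$-valued function on the modules of projective dimension at most two which is additive on direct sums and invariant under deformation equivalence. Then $\rho(M)$ is a linear function of $\beta(M)$.
\end{cor}
\begin{proof}
After clearing denominators, a rational linear relation among Betti tables says that two direct sums of modules have the same table. By Corollary \ref{corconn}, $\rho$ takes the same value on them.
\end{proof}

\medskip
\section{Families of resolutions}\label{families}
In this section and in the next one $S=k[x,y]$. Sheafification is an equivalence between graded free modules and vector bundles on $\Pu$. It is exact, and its inverse $H^0_*$ is left exact. So we may regard a resolution \eqref{res} as an exact sequence of sheaves
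\begin{equation}\label{ABC}
0\longrightarrow A\xrightarrow{\ \varphi_2\ }B\xrightarrow{\ \varphi_1\ }C
\end{equation}
whose terms are vector bundles on $\Pu$.

We set $L_j=\Ol_{\Pu}(-j)$, call $j$ the \emph{level} of $L_j$, and abbreviate $L_j^{\oplus u}$ to $L_j^u$. For a bundle $H$, we denote by $H_{<j}$ and $H_{\le j}$ the sums of its summands of level $<j$ and $\le j$, respectively. Since $\Hom(L_j,L_{j'})=0$ for $j<j'$, these subbundles do not depend on the splitting and are preserved by all morphisms. We write
\[
H_{\le j}/H_{<j}=L_j\otimes V_j(H)\,,
\]
so that $V_j$ is a functor from bundles to vector spaces. The resolution \eqref{ABC} is minimal if and only if $V_j(\varphi_1)=V_j(\varphi_2)=0$ for all $j$.

\subsection{Admissible morphisms}
\begin{defin}\label{adm}
Let $a\in\Z$. A morphism of bundles $f\colon H\to H'$ is \emph{$a$-admissible} if
\begin{enumerate}
\item[(a1)] it induces an isomorphism $H/H_{<a}\to H'/H'_{<a}$;
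\item[(a2)] it induces an isomorphism $H^0(H(a-1))\to H^0(H'(a-1))$.
\end{enumerate}
It is \emph{$\infty$-admissible} if it is injective as a morphism of sheaves.
\end{defin}

For any $a\in\Z\cup\{\infty\}$, being $a$-admissible is an open condition on $f$, and is preserved by compositions and direct sums.

\begin{lemma}\label{kernel}
Let $a\in\Z$. A morphism $f\colon H\to H'$ is $a$-admissible if and only if it is surjective and its kernel is a (possibly zero) sum of copies of $L_a$ contained in $H_{<a}$.
\end{lemma}
\begin{proof}
Suppose first that $f$ is any surjection of bundles with $\ker f\subseteq H_{<a}$. Then $H'\simeq(H_{<a}/\ker f)\oplus H/H_{<a}$. The first summand is a locally free quotient of $H_{<a}$, hence has all its levels less than $a$. It follows that
\begin{equation}\label{preimage}
f^{-1}(H'_{<a})=H_{<a}\,,
\end{equation}
and (a1) holds. If the kernel is a sum of copies of $L_a$, then (a2) holds as well, since $L_a(a-1)$ has no cohomology.

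Conversely, let $f$ be $a$-admissible. By (a1), $f$ has the same kernel and cokernel as its restriction $H_{<a}\to H'_{<a}$. The summands of level $\ge a$ do not contribute to (a2), so we may assume that all levels are less than $a$. Then $H'(a-1)$ is globally generated, and $f$ is surjective by (a2). Since $H^1(H(a-1))=0$, condition (a2) also implies that $(\ker f)(a-1)$ has no cohomology. So $\ker f$ is a sum of copies of $L_a$.
\end{proof}

For $j\in\Z$ and $a\in\Z\cup\{\infty\}$ we let
\[
m_a(j)=\begin{cases}a-j=h^0(L_j(a-1))&\text{if }j<a<\infty,\\1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{exist}
Assume that $j'\le j<a$, or that $j'=j$. For $N$ sufficiently divisible there is an $a$-admissible morphism $L_j^{N/m_a(j)}\to L_{j'}^{N/m_a(j')}$.
\end{lemma}
\begin{proof}
This is clear if $j=j'$ or $a=\infty$. Otherwise, by composing morphisms, we reduce to the case $j'=j-1$. Let $u=a-j$. The $u\times(u+1)$ matrix with $x$ on the diagonal, $y$ on the superdiagonal and zeros elsewhere defines a surjection $L_j^{u+1}\to L_{j-1}^u$. Its kernel is a line bundle of degree $-j-u=-a$, so that it is $a$-admissible by Lemma \ref{kernel}. We take the direct sum of $N/(u(u+1))$ copies of it.
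\end{proof}

In particular we recover the existence of pure modules of every type.

\subsection{Resolutions as chains}
Let us fix integers $a_1<\dots<a_l$, and set $a_{l+1}=\infty$.

\begin{defin}
A \emph{chain} is a sequence of morphisms of bundles
\[
H_0\xrightarrow{\ f_1\ }H_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_l\ }H_l\xrightarrow{\ f_{l+1}\ }H_{l+1}
\]
such that each $f_t$ is $a_t$-admissible, and the composition $\varphi=f_{l+1}\circ\dots\circ f_1$ satisfies $V_j(\varphi)=0$ for all $j$.
\end{defin}

\begin{prop}\label{chains}
For any chain, $0\to\ker\varphi\to H_0\to H_{l+1}$ is a minimal resolution, and
\[
\ker\varphi\simeq\bigoplus_{t=1}^lL_{a_t}^{\rk H_{t-1}-\rk H_t}\,.
\]
Conversely, every minimal resolution \eqref{ABC} such that the levels of $A$ are among $a_1,\dots,a_l$ arises in this way from the chain formed by $H_0=B$, $H_t=B/A_{\le a_t}$ for $1\le t\le l$, and $H_{l+1}=C$.
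\end{prop}
\begin{proof}
Given a chain, let $A_t=\ker(H_0\to H_t)$, so that $A_0=0$ and $A_l=\ker\varphi$. By Lemma \ref{kernel}, for $1\le t\le l$ the quotient $A_t/A_{t-1}=\ker f_t$ is a sum of copies of $L_{a_t}$. This filtration splits, as $\Ext^1(L_{a_t},L_{a_{t'}})=0$ for $t'<t$.

It remains to prove that $A_t\subseteq(H_0)_{<a_t}$. By induction $A_{t-1}\subseteq(H_0)_{<a_t}$, so that eq.~\eqref{preimage} applies to the surjection $H_0\to H_{t-1}$, with $a=a_t$. The claim follows from the inclusion $\ker f_t\subseteq(H_{t-1})_{<a_t}$.

Conversely, given \eqref{ABC}, the sheaf $B/A_{\le a_t}$ is locally free, being an extension of the subsheaf $B/A$ of $C$ by $A/A_{\le a_t}$. By minimality $A_{\le a_t}\subseteq B_{<a_t}$, hence the kernel of $H_{t-1}\to H_t$ is a sum of copies of $L_{a_t}$ contained in $(H_{t-1})_{<a_t}$. We conclude by Lemma \ref{kernel}.
\end{proof}

\begin{lemma}\label{irred}
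If $F_0$ is generated in a single degree, or if $F_2=0$, the stratum $X(\beta)$ is irreducible or empty.
\end{lemma}
\begin{proof}
If $F_2=0$ the stratum is open in a vector space. Assume that $C$ is a sum of copies of $L_c$ and that $X(\beta)\ne\emptyset$. Then all levels of $B$ exceed $c$, since a generator of $F_1$ of degree $\le c$ would be mapped to zero, contradicting minimality. So minimality imposes no condition on $\varphi_1$.

In the vector space of morphisms $\varphi_2\colon A\to B$ with $V_j(\varphi_2)=0$ for all $j$, consider the open subset $U$ formed by the inclusions of subbundles such that $\Ext^1(B/A,C)=0$. Over $U$ the restriction $\Hom(B,C)\to\Hom(A,C)$ is surjective, and its kernels $\Hom(B/A,C)$ form a vector bundle. For a point of $X(\beta)$, the sheaf $B/A\subseteq C$ is locally free with all levels $\ge c$, so that $\varphi_2\in U$. Hence $X(\beta)$ is the open subset of injective morphisms in this vector bundle.
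\end{proof}

\subsection{Deforming to a sum of pure modules}
\begin{prop}\label{puresum}
For every module $M$ there are degree sequences $e^1,\dots,e^z$, not necessarily distinct or comparable, and positive rational numbers $\mu_1,\dots,\mu_z$, such that $\beta(M)=\sum_h\mu_h\pi_{e^h}$ and the following holds. For $r$ sufficiently divisible there is an irreducible, closed and invariant subset $Z_r\subseteq X(r\beta(M))$ which contains $M^{\oplus r}$ and \emph{every} direct sum $\bigoplus_hQ_h$ with $\beta(Q_h)=r\mu_h\pi_{e^h}$.
\end{prop}
\begin{proof}
Let $\beta=\beta(M)$, and let $(H_t,f_t)$ be the chain associated with the minimal resolution \eqref{ABC} of $M$. We proceed in four steps.

\smallskip\noindent 1. \emph{Weights.} For $0\le t\le l+1$ let $U_{t,j}\subseteq V_j(H_t)$ be the image of $V_j(H_0)$. We split each $H_t$ into line bundles in such a way that $U_{t,j}$ is spanned by some of the summands of level $j$. We give these summands the \emph{weight} $j-\frac12$, and the remaining summands of level $j$ the weight $j$. From now on ``summand'' refers to these splittings, which also induce splittings and weights on the bundles $H_t^{\oplus r}$.

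We call a morphism \emph{triangular} if its component from a summand $L$ to a summand $L'$ vanishes whenever $L'$ has greater weight than $L$. Each $f_t$ is triangular, because $V_j(f_t)$ maps $U_{t-1,j}$ to $U_{t,j}$. The summands of level $j$ have weight $j-\frac12$ in $H_0$, and by minimality they have weight $j$ in $H_{l+1}$. Therefore every triangular morphism $H_0^{\oplus r}\to H_{l+1}^{\oplus r}$ is annihilated by all the functors $V_j$.

\smallskip\noindent 2. \emph{The family.} Let $T_r$ be the set of sequences $g=(g_1,\dots,g_{l+1})$, where $g_t\colon H_{t-1}^{\oplus r}\to H_t^{\oplus r}$ is triangular and $a_t$-admissible. It is an open subset of a vector space, and contains the point $(f_t^{\oplus r})$. Compositions of triangular morphisms are triangular, so that by Step 1 all points of $T_r$ are chains.

By Proposition \ref{chains}, the kernel $A_g$ of $g_l\circ\dots\circ g_1$ is isomorphic to $A^{\oplus r}$. The spaces $\Hom(A^{\oplus r},A_g)$ have thus constant dimension, and form a vector bundle on $T_r$. The isomorphisms make up an irreducible open subset $\widetilde T_r$ of it, which surjects onto $T_r$ and comes with a morphism to $X(r\beta)$. We define $Z_r$ as the closure of the image of $G(r\beta)\times\widetilde T_r$. It is irreducible and invariant, and it contains the modules defined by all the points of $T_r$, in particular $M^{\oplus r}$.

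\smallskip\noindent 3. \emph{Paths.} For a summand $L$ of level $j$ we write $m_t(L)=m_{a_t}(j)$. We attach an integer $n_t(L,L')\ge0$ to each pair of summands $L$ of $H_{t-1}$ and $L'$ of $H_t$.

Let $t\le l$. We write the isomorphism (a2) induced by $f_t$ in bases adapted to the splittings, and choose a nonzero term in the expansion of its determinant. This gives a bijection between the two bases. If $L$ and $L'$ have level less than $a_t$, we let $n_t(L,L')$ be the number of basis vectors from $L$ which are matched with basis vectors from $L'$. For $j\ge a_t$ the map $V_j(f_t)$ is invertible by (a1), and a nonzero term of its determinant gives a bijection between the summands of level $j$ of $H_{t-1}$ and those of $H_t$. For $t=l+1$, a nonzero term of a maximal minor of $f_{l+1}$ gives an injection from the summands of $H_l$ to those of $H_{l+1}$. In the last two cases we set $n_t(L,L')=1$ for the matched pairs. All remaining numbers are zero. By construction,
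\begin{equation}\label{margins}
\sum_{L'}n_t(L,L')=m_t(L)\,,\qquad\sum_Ln_t(L,L')=m_t(L')\,,
\end{equation}
except that the second sum vanishes for the unmatched summands $L'$ of $H_{l+1}$. We denote by $C_0$ the direct sum of the latter. Moreover, if $n_t(L,L')>0$, the weight of $L'$ is at most that of $L$, and the levels $j$ of $L$ and $j'$ of $L'$ satisfy $j'\le j<a_t$ or $j'=j$.

A \emph{path} is a sequence $p=(p_0,\dots,p_{l+1})$, where $p_t$ is a summand of $H_t$, such that $n_t(p_{t-1},p_t)>0$ for all $t\ge1$. For $0\le t\le l+1$ we introduce the positive rational numbers
\[
w_t(p)=\prod_{i=1}^t\frac{n_i(p_{i-1},p_i)}{m_i(p_i)}\ \prod_{i=t+1}^{l+1}\frac{n_i(p_{i-1},p_i)}{m_i(p_{i-1})}\,.
\]
They satisfy
\begin{equation}\label{balance}
w_{t-1}(p)\,m_t(p_{t-1})=w_t(p)\,m_t(p_t)\,.
\end{equation}
Fix a summand $L$ of $H_t$, not belonging to $C_0$ if $t=l+1$. By summing successively over $p_{l+1},\dots,p_{t+1}$ and over $p_0,\dots,p_{t-1}$, and using eq.~\eqref{margins}, we find $\sum_{p\,:\,p_t=L}w_t(p)=1$.

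Let $r$ be such that all the $rw_t(p)$ are integers, and let $H_{t,p}$ be the sum of $rw_t(p)$ copies of $p_t$. By distributing the copies of each summand among the paths through it, we obtain decompositions
\begin{equation}\label{decomp}
H_t^{\oplus r}=\bigoplus_pH_{t,p}\quad(0\le t\le l)\,,\qquad H_{l+1}^{\oplus r}=C_0^{\oplus r}\oplus\bigoplus_pH_{l+1,p}\,.
\end{equation}

\smallskip\noindent 4. \emph{Conclusion.} Fix a path $p$. By eq.~\eqref{balance} and Lemma \ref{exist}, for $r$ sufficiently divisible there are $a_t$-admissible morphisms $H_{t-1,p}\to H_{t,p}$ for all $t$. The weights do not increase along $p$, so the level of $p_0$ is strictly greater than that of $p_{l+1}$, and these morphisms form a chain. The associated resolution has table $r\beta_p$, where the rational table $\beta_p$ does not depend on $r$. The stratum $X(r\beta_p)$ is irreducible by Lemma \ref{irred}.

Let $X_p^\circ\subseteq X(r\beta_p)$ be the nonempty subset of the resolutions whose associated chain has terms isomorphic to the $H_{t,p}$. It is open. Indeed, these terms form families of vector bundles over $X(r\beta_p)$, and a bundle $H$ is a sum of copies of $L_j$ if and only if $H(j-1)$ has no cohomology.

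Now pick a point of $X_p^\circ$ for each $p$. By means of \eqref{decomp}, the direct sum of the associated chains defines a point of $T_r$: its morphisms are admissible, and they are triangular because the weights do not increase along paths. Let $F$ be the free module corresponding to $C_0$. We have shown that $Z_r$ contains $F^{\oplus r}\oplus\bigoplus_pN_p$ for all modules $N_p$ in $X_p^\circ$. Since $Z_r$ is closed and $X_p^\circ$ is dense, the same is true for all $N_p$ in $X(r\beta_p)$.

Finally, by \eqref{BS} each $\beta_p$ is a positive rational combination of pure tables, and so is $\beta(F)$. We let $\mu_h\pi_{e^h}$ be the list of all the terms of these combinations. Every direct sum as in the statement is then of the form $F^{\oplus r}\oplus\bigoplus_pN_p$.
\end{proof}

\medskip
\section{Morphisms between pure modules}
Proposition \ref{puresum} leaves us free to choose the pure summands, and we shall use this freedom to map them to a common pure module. The relation between the order on degree sequences and the existence of morphisms between pure modules was discovered by Berkesch, Erman, Kummini and Sam \cite{BEKS}. We need a version which controls the ranks of these morphisms on the terms of the resolutions.

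\begin{prop}\label{maps}
Let $e=(c,b,a)$ be a degree sequence with finite entries, and let $\D$ be a finite set of degree sequences $d\ge e$. There are a pure module $P$ of type $e$, and for each $d\in\D$ a pure module $Q_d$ of type $d$, with the following property. Whenever $d_i=e_i$, there are an integer $v\ge1$ and a morphism from the minimal resolution of $Q_d$ to that of $P^{\oplus v}$ which is an isomorphism on the $i$-th terms.
\end{prop}
\begin{proof}
Let $N$ be sufficiently divisible, and let $X=X(N\pi_e)$. This variety is irreducible by Lemmas \ref{exist} and \ref{irred}. Its points are the exact sequences $0\to A\to B\to C\to0$, where
\begin{gather*}
C=L_c^{r_0},\qquad B=L_b^{r_1},\qquad A=L_a^{r_2},\\
r_0=N(a-b),\qquad r_1=N(a-c),\qquad r_2=N(b-c).
\end{gather*}
By associating with such a sequence the morphism $\varphi_1$, the morphism $\varphi_2$, or its extension class $\xi$, we get three morphisms from $X$ to the vector spaces $\Hom(B,C)$, $\Hom(A,B)$ and $\Ext^1(C,A)$. Their images are open. Indeed, they consist respectively of the $a$-admissible morphisms, of the morphisms whose transpose is $(-c)$-admissible, and of the classes which induce an isomorphism $H^0(C(b-1))\to H^1(A(b-1))$. Hence a nonempty open subset of any of these three vector spaces has a dense open preimage in $X$.

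Since $\D$ is finite, it is enough to construct $Q_d$ for a single $d=(c',b',a')$, when $P$ lies in a dense open subset of $X$. If $d$ and $e$ agree in no position, any $Q_d$ will do. If $d=e$ we take $Q_d=P$, and if $d=(c,\infty,\infty)$ we take the $0$-th term of the resolution of $P$. Four cases remain.

\smallskip\noindent 1. \emph{The case $c'=c$, $b'<\infty$, $a'>a$.} Let
\[
u=r_0\,\frac{m_{a'}(c)}{m_{a'}(b')}\,,\qquad u'=r_0\,\frac{m_{a'}(c)}{m_{a'}(b)}\le r_0\,\frac{a-c}{a-b}=r_1\,.
\]
We require that there exist $g\colon L_{b'}^u\to B$ such that $\varphi_1\circ g$ is $a'$-admissible. This is an open condition on $\varphi_1\in\Hom(B,C)$. To see that it is nonempty, take $a'$-admissible morphisms $L_{b'}^u\to L_b^{u'}\to C$ as in Lemma \ref{exist}, and regard $L_b^{u'}$ as a direct summand of $B$. Given $g$, the sequence $0\to\ker(\varphi_1\circ g)\to L_{b'}^u\to C$ is the resolution of a pure module $Q_d$ of type $d$. The morphism $g$ and the identity of $C$ induce a morphism of resolutions which is an isomorphism on the $0$-th terms.

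If $b'=b$, we also need a morphism which is an isomorphism on the first terms. In this case $u\le r_1$, and we carry out the construction with $P^{\oplus r_1}$ in place of $P$, using a general constant matrix $\tilde g\colon L_b^{ur_1}\to B^{\oplus r_1}$. This satisfies the admissibility condition because $g^{\oplus r_1}$ does. Moreover, its composition with a fixed projection $B^{\oplus r_1}\to B^{\oplus u}$ is a general square matrix, hence is invertible. So the morphism $Q_d\to P^{\oplus r_1}$ is an isomorphism on the $0$-th terms, and its composition with the projection onto $P^{\oplus u}$ is an isomorphism on the first terms.

\smallskip\noindent 2. \emph{The case $c'>c$, $b'=b$, $a'<\infty$.} Let
\[
u=r_1\,\frac{b-c'}{a'-c'}\,,\qquad u'=r_1\,\frac{b-c'}{a-c'}\le r_1\,\frac{b-c}{a-c}=r_2\,.
\]
We require that there exist $g\colon L_{a'}^u\to A$ such that the transpose of $\varphi_2\circ g$ is $(-c')$-admissible. This is an open condition on $\varphi_2\in\Hom(A,B)$. It is nonempty, since Lemma \ref{exist} provides $(-c')$-admissible morphisms $B^*\to L_{-a}^{u'}\to L_{-a'}^u$, and $L_a^{u'}$ is a direct summand of $A$. By Lemma \ref{kernel}, $\varphi_2\circ g$ is injective and its cokernel $C'$ is a sum of copies of $L_{c'}$. We obtain a pure resolution $0\to L_{a'}^u\to B\to C'$ of type $d$, with a morphism to the resolution of $P$ which is the identity on $B$.

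If $a'=a$, we replace $P$ by $P^{\oplus r_2}$ and $g$ by a general constant matrix $L_a^{ur_2}\to A^{\oplus r_2}$. As in Case 1, the projection onto $P^{\oplus u}$ then yields an isomorphism on the second terms.

\smallskip\noindent 3. \emph{The case $c'>c$, $b'=b$, $a'=\infty$.} We apply Case 2 to $(c',b,a)$, and get a resolution $0\to A'\to B\to C'$, with $B\to C'$ surjective, which maps to that of $P$ by the identity on $B$. Since $c'<b$, the bundle $B^*\otimes L_{c'}$ is globally generated. So we can complete $B\to C'$ to a morphism $B\to C'\oplus L_{c'}^{\rk A'}$ which is invertible at a given point of $\Pu$. This is a pure resolution of type $d$. It maps to the previous one by the identity of $B$ and the projection onto $C'$.

\smallskip\noindent 4. \emph{The case $b'>b$, $a'=a$.} Let
\[
u=r_2\,\frac{a-b'}{b'-c'}\,,\qquad u'=r_2\,\frac{a-b'}{b'-c}\le r_2\,\frac{a-b}{b-c}=r_0\,.
\]
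We require that there exist $g\colon L_{c'}^u\to C$ such that the middle term of the extension $g^*\xi$ is a sum of copies of $L_{b'}$. This is an open condition on $\xi\in\Ext^1(C,A)$. To see that it is nonempty, regard $L_c^{u'}$ as a direct summand of $C$, and choose $\xi$ so that its restriction to $L_c^{u'}$ is the class of a pure resolution of type $(c,b',a)$. Let $g\colon L_{c'}^u\to L_c^{u'}$ be $b'$-admissible. Both choices are possible by Lemma \ref{exist}. The middle term of $g^*\xi$ is an extension of a sum of copies of $L_{b'}$ by $\ker g$, which is another such sum, and therefore has the required form.

Given $g$, the extension $g^*\xi$ is a pure resolution of type $d$, and it maps to that of $P$ by the identity on $A$. If $c'=c$, we replace $P$ by $P^{\oplus r_0}$ and $g$ by a general constant matrix $L_c^{ur_0}\to C^{\oplus r_0}$. As in Case 1, the projection onto $P^{\oplus u}$ then yields an isomorphism on the $0$-th terms.
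\end{proof}

\medskip
\section{Lifting the decomposition}
We can now prove Theorem \ref{main}, starting from its second part.

\begin{proof}[Proof of the Main Theorem, part (2)]
Let $\beta=\beta(M)$. If $M$ has projective dimension at most one, $X(r\beta)$ is irreducible by Lemma \ref{irred}, and we take for $Y$ a direct sum of pure modules with tables $rq_h\pi_{d^h}$. So we may assume that all entries of $e=d^1$ are finite.

Let $e^h$, $\mu_h$ and $Z_r$ be as in Proposition \ref{puresum}. Since $\beta=\sum_h\mu_h\pi_{e^h}$ and $e$ is the sequence of the lowest degrees of $\beta$, we have $e^h\ge e$ for all $h$. We apply Proposition \ref{maps} to $\D=\{e^1,\dots,e^z\}$, getting modules $P$ and $Q_{e^h}$ which do not depend on $r$. For $r$ sufficiently divisible there are positive integers $\lambda$ and $\lambda_h$ such that
\[
\lambda\,\beta(P)=rq_1\pi_e\,,\qquad\lambda_h\,\beta(Q_{e^h})=r\mu_h\pi_{e^h}\,,
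\]
and $Z_r$ contains both $M^{\oplus r}$ and $Y=\bigoplus_hQ_{e^h}^{\oplus\lambda_h}$. We set $P_1=P^{\oplus\lambda}$, and denote by $W$ the vector space of morphisms from the minimal resolution of $Y$ to that of $P_1$.

Fix $i\in\{0,1,2\}$. We take the direct sum of the morphisms given by Proposition \ref{maps} over the summands of $Y$ with $e^h_i=e_i$, and extend it by zero on the other summands. We obtain a morphism from the resolution of $Y$ to that of some $P^{\oplus v}$, which is surjective on the $i$-th terms, and
\[
v\,\beta_{i,e_i}(P)=r\beta_{i,e_i}\ge rq_1(\pi_e)_{i,e_i}=\lambda\,\beta_{i,e_i}(P)\,.
\]
So $v\ge\lambda$, and by projecting onto $P^{\oplus\lambda}$ we get an element of $W$ which is surjective on the $i$-th terms.

By Nakayama's lemma, surjectivity on the $i$-th terms is an open condition in $W$. We have just seen that it is nonempty for each $i$. Hence a general element of $W$ is surjective on all three terms. Lemma \ref{split} now yields an exact sequence $0\to K\to Y\to P_1\to0$ with $\beta(K)=r\beta-rq_1\pi_e$, and shows that the closed invariant set $Z_r$ contains $K\oplus P_1$.
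\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
Extension of scalars from $k[x_1,x_2]$ to $S$ defines a morphism between Betti strata, and so preserves both purity and deformation equivalence. By Lemma \ref{cone} we may therefore assume $n=2$. We argue by induction on $s$, the case $s=1$ being trivial.

By part (2), there is $r'$ such that $M^{\oplus r'}\approx P'_1\oplus K$, where $\beta(P'_1)=r'q_1\pi_{d^1}$ and the Boij--S\"oderberg decomposition of $K$ is $\sum_{h\ge2}r'q_h\pi_{d^h}$. By induction, for $r''$ sufficiently divisible we have $K^{\oplus r''}\approx P_2\oplus\dots\oplus P_s$, with $\beta(P_h)=r'r''q_h\pi_{d^h}$. The statement follows with $r=r'r''$ and $P_1=(P'_1)^{\oplus r''}$.
\end{proof}

\begin{rem}\label{reducible}
In Corollary \ref{corconn} one cannot replace connected components by irreducible components. Let $S=k[x,y]$, and let $\beta$ be the table with
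\[
F_0=S\oplus S(-5),\quad F_1=S(-6)^{\oplus2}\oplus S(-11)^{\oplus2},\quad F_2=S(-12)\oplus S(-17).
\]
Let $f,g,f',g'$ be general sextics. They are pairwise coprime and have no linear syzygy, since $x^6,x^4y^2,x^2y^4,y^6$ have none. The module $M=S/(f,g)\oplus\bigl(S/(f',g')\bigr)(-5)$ has table $\beta$. So does the module $N$ resolved by the following extension of two Koszul complexes:
\[
\varphi_1=\begin{pmatrix}f&g&0&0\\x&0&f&g\end{pmatrix},\qquad
\varphi_2^T=\begin{pmatrix}g&-f&0&-x\\0&0&g&-f\end{pmatrix}.
\]
For a point of $X(r\beta)$, let $\psi_{j,j'}$ be the block of the differentials which goes from the generators of degree $j'$ to those of degree $j$. The equation $\varphi_1\varphi_2=0$ gives
\[
\psi_{5,6}\,\psi_{6,12}+\psi_{5,11}\,\psi_{11,12}=0\,.
\]
We regard this as a linear system in the matrices of linear forms $\psi_{5,6}$ and $\psi_{11,12}$. At the direct sum of Koszul complexes which resolves $M^{\oplus r}$, the system has only the zero solution, because $f,g,f',g'$ have no linear syzygy. The same is then true in a neighbourhood, so that $\psi_{5,6}$ vanishes on every irreducible component of $X(r\beta)$ containing $M^{\oplus r}$. It does not vanish for $N^{\oplus r}$. Thus there is no $r$ for which $M^{\oplus r}$ and $N^{\oplus r}$ lie on a common irreducible component. \hfill$\triangle$
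\end{rem}

\end{document}
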